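\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HTP}{\operatorname{HTP}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathbf n}

\begin{document}
\title[Sixteen unknowns over the rationals]{Sixteen unknowns suffice for the
undecidability of Hilbert's tenth problem over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert's tenth problem, rational points, Vojta's inequality,
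elliptic curves, Selmer groups.}

\begin{abstract}
Using the truncated Vojta inequality, whose proof was recently announced, we
show that $\HTP_{16}(\Q)$ is undecidable. The smallest number of unknowns
reported so far is $17$.
\end{abstract}
\maketitle

\section{Introduction}

For a subring $R$ of $\Q$, let $\HTP_n(R)$ denote the decision problem whose
input is a polynomial in $\Z[x_1,\ldots,x_n]$ and whose question is whether it
vanishes somewhere on $R^n$. By the work of Davis, Putnam and Robinson
\cite{DPR} and of Matiyasevich \cite{Mat}, the problem $\HTP_n(\Z)$ is
undecidable for large $n$. Sun \cite{SunZ} showed that $n=9$ is enough.

In 2026, OpenAI \cite{OAI} proved undecidability over $\Q$ with no bound on
$n$. Soon afterwards Bhargava and Burungale \cite{BB} proved that $\Z$ is
diophantine over $\Q$; see also \cite{KPV}. Sun \cite{Sun38} established the
undecidability of $\HTP_{38}(\Q)$, and lowered $38$ to $27$ in a later version.
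He then reached $17$. We know this last result from the account of Prunescu
and Negulescu \cite{PN}, who specialize its construction to define $\Z$ in
$\Q$ with ten unknowns.

The height estimates in \cite{PN} use the following truncated inequality
conjectured by Vojta \cite{Vojta}. A proof has recently been announced; see
\cite[Theorem 3.2]{PN} for an explicit form and for the reference.

\medskip\noindent\textbf{(V)} \emph{Let $X$ be a smooth projective variety over
$\Q$, let $D$ be a reduced normal crossings divisor, and let $I$ be an ample
divisor. For all $x\in X(\Q)$ outside a proper Zariski closed subset,}
\[
 h_{K_X+D}(x)\le N^{(1)}(D,x)+\tfrac14h_I(x)+O(1).
\]
Here $N^{(1)}(D,x)$ is the sum of $\log p$ over the primes at which $x$ meets
$D$ on a fixed model. We have not examined the announced proof, so we display
the dependence on (V). It is needed only for $(\mathbb P^1)^4$ and for one
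abelian surface.

\begin{theorem}\label{thm:main}
Assume \textup{(V)}. Then $\HTP_{16}(\Q)$ is undecidable.
\end{theorem}

We deduce this from the case $k=3$ of the following transfer theorem.

\begin{theorem}\label{thm:transfer}
Assume \textup{(V)} and fix $k\ge1$. Given $\Phi\in\Z[x_1,\ldots,x_k,w]$, monic
in $w$, one can compute an integer polynomial in $2k+10$ variables that has a
rational zero if and only if $\Phi$ has a zero in $\Z^k\times\Z^+$.
\end{theorem}

In Sun's construction, as described in \cite{PN}, an integer unknown costs
three rational unknowns. Two of them specify a point $nP$ on an elliptic curve
over $F=\Q(\sqrt2)$, and the third is a rational copy of $n$. In our
construction it costs two, because \emph{neither $n$ nor $nP$ is quantified}.
We quantify points $R=rP$ and $U_j=u_jP$, and the integers $n_j$ are the
residues of the $u_j$ modulo $r$. One element $\omega\in F$, tested modulo the
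denominator of a multiple of $R$, shows that all these residues are small. A
second set of primes, attached to a slope $\eta$, is forced to divide $r$, and
$\Phi$ is tested at these primes.

A single square-denominator test cannot serve both sets of primes, since one
set could be used to cancel the other. We use three quartics with a common
twist instead, and these also force $w>0$. The resulting number of unknowns is
\begin{equation}\label{eq:count}
 2(k+1)+2+1+1+3+1=2k+10.
\end{equation}
The terms count the points, $\omega$, $w$, $\eta$, the arguments of the
quartics, and one variable for all finite algebraic choices.

We borrow several ideas. The comparison of an elliptic curve with its conjugate
is from \cite{OAI}. The use of complex multiplication, Frobenius and prime
progressions in that comparison is from \cite{BB}; our version uses
supersingular primes and needs no points over $F(i)$. Section~\ref{sec:selmer}
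extends the two-star descent of \cite{BB} to three twists with different
classes. Sums of abscissas and the compiling variable appear in \cite{Sun38}.
The functions $J/(J+\zeta^2)$, the count of simple contacts and the passage to
a monic equation follow Sun's construction as presented in \cite{PN}.
Identifying a small number through a congruence modulo a large term of a
divisibility sequence is a familiar device; see \cite{Mat,Poonen}.

We do not determine the least $n$ for which $\HTP_n(\Q)$ is undecidable, and
we have no reason to think that it is $16$.

\section{The source problem with three integer unknowns}\label{sec:source}

\begin{proposition}\label{prop:source}
No algorithm decides whether a polynomial $\Phi\in\Z[x_1,x_2,x_3,w]$, monic in
$w$, has a zero in $\Z^3\times\Z^+$.
\end{proposition}

The account in \cite{PN} indicates that Sun's bound $17$ starts from a
statement of the same kind, so we claim no novelty for it. We include a proof
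for completeness. It does not use (V), and its notation is local to this
section.

\begin{lemma}\label{lem:finite}
Let $\pi:\mathcal V\to\mathbb A^d$ be a finite morphism over $\Q$ and let $h$
be a regular function on $\mathcal V$. One can compute
$\Phi\in\Z[\mathbf x,w]$, monic in $w$, with the following property. For each
$\mathbf x\in\Q^d$, the signs of the nonzero rational roots of
$\Phi(\mathbf x,\cdot)$ are exactly the signs of the nonzero values of $h$ at
the rational points of $\pi^{-1}(\mathbf x)$.
\end{lemma}
\begin{proof}
Unions correspond to products of polynomials, so we may use Noetherian
induction and assume that $\mathcal V$ is integral and $h\ne0$. Let
$\mathcal Z=\pi(\mathcal V)$ be cut out by integer polynomials $Z_i$, and let
$\theta\in\Q[\mathcal V]$ generate $\Q(\mathcal V)$ over $\Q(\mathcal Z)$. Two
distinct embeddings agree on $h(\theta+b)^2$ for at most two integers $b$.
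Hence some $\theta'=h(\theta+b)^2$ is a nonzero generator.

Choose $D\in\Z[\mathbf x]$, nonzero on $\mathcal Z$, such that over $D\ne0$
the function $\theta'$ is invertible and $(\pi,\theta')$ identifies
$\mathcal V$ with the zero scheme of the minimal polynomial of $\theta'$.
Replace $D$ by a suitable multiple of a power of $D$. Then the minimal
polynomial of $D^2\theta'$ lifts to a monic $\Phi_0\in\Z[\mathbf x][w]$ whose
lower coefficients are divisible by $D$. The polynomial $\Phi_0^2+\sum Z_i^2$
accounts for the part of $\mathcal V$ where $D\ne0$, and it has no nonzero
rational root where $D=0$. The rest of $\mathcal V$ is handled by induction.
\end{proof}

Put $\phi=(1+\sqrt5)/2$, $\OO=\Z[\phi]$ and $\lambda=\phi^2$. A bar denotes
conjugation, and $\|\cdot\|$ is the distance to the nearest integer.

\begin{lemma}\label{lem:gap}
Given totally positive $\beta_1,\ldots,\beta_s\in\OO$, one can compute $c>0$
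such that $\|\sum\beta_l\phi^{-e_l}\|\ge c\,\phi^{-\min e_l}$ for all positive
odd integers $e_l$.
\end{lemma}
\begin{proof}
We may suppose $e_1\le\cdots\le e_s$. If $e_1$ is large, the sum lies between
$\beta_1\phi^{-e_1}$ and $1/2$. Suppose that $e_1,\ldots,e_l$ are bounded. The
$l$th partial sum then takes finitely many values. Each is positive and has a
negative conjugate, so it is not an integer. Thus either the whole sum is
bounded away from $\Z$, or $l<s$ and $e_{l+1}$ is bounded too.
\end{proof}

\subsection{The equations}
By \cite[Corollary 1.2(5)]{BB}, the existence of a rational point on a
projective variety over $\Q$ is undecidable. After a Veronese embedding the
variety is cut out by quadrics. Diagonalize each quadric and give names to the
linear forms that occur. It follows that no algorithm decides whether a system
\begin{equation}\label{eq:system}
 E_h(\mathbf z):=\sum_{i=0}^{\nu}c_{hi}z_i^{d_h}=0
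 \qquad(1\le h\le\mu,\ c_{hi}\in\Z,\ d_h\in\{1,2\})
\end{equation}
has a nonzero integer solution. We shall store all the $z_i$ in one integer
$g$.

Let $\mathcal R$ be the subring of $\OO[X^{\pm1},V^{\pm1}]$ fixed by the
involution that conjugates coefficients and inverts $X$ and $V$. Put
$T=X+X^{-1}$ and $\Delta(V)=V+V^{-1}-2$. Fix a power of two
$\rho\ge\nu+6\mu+6$. Since $(\log V)/(V-V^{-1})$ is a power series in $\Delta$
over $\Q$, there are $\mathcal L(V)\in\mathcal R$ and an integer $c\ne0$ with
$\mathcal L(V)=c\sqrt5\log V+O((V-1)^\rho)$. For integers $z_i$ we therefore
have, in $\OO[W^{\pm1}]$,
\begin{equation}\label{eq:log}
 \sum_ic_{hi}\mathcal L(W^{z_i})^{d_h}\equiv
 E_h(\mathbf z)\mathcal L(W)^{d_h}\pmod{(W-1)^\rho}.
\end{equation}
For $0\le i\le\nu$ define
\[
 B_i=T^i\Delta(V)^\rho+\sum_hc_{hi}T^{\nu+6h}\mathcal L(V)^{d_h}.
\]
Let $k_0$ bound the degrees of the $B_i$ in $V^{\pm1}$. Take a multiple $K$ of
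$12\,\nu!$ with $K\ge\rho+2k_0+5$, and put
\[
 K_i=(i+1)K,\qquad M_i=\phi X^{K_i}+\bar\phi X^{-K_i},\qquad M=\prod_iM_i.
\]
As $T(T^2-1)$ divides $X^{12}-1$, each $M_i$ is $1$ modulo $T(T^2-1)$.

There are $R_i\in\mathcal R$ with the following properties.
\begin{enumerate}
\item[(R1)] $R_i\equiv M_iB_i\pmod{T^\rho}$. Modulo $T^2-1$, we have
$R_0\equiv V+V^{-1}$ and $R_i\equiv0$ for $i\ge1$.
\item[(R2)] All nonzero coefficients of $R_i$ are totally positive. Every
monomial $X^aV^{\pm1}$ with $|a|\le K_i-2$ occurs. Any other monomial $X^aV^b$
that occurs has $|a|\le\rho+3$ and $|b|\le k_0$.
\end{enumerate}
To construct them, solve (R1) by the Chinese remainder theorem and reduce
modulo $T^\rho(T^2-1)$ to degree at most $\rho+2$ in $X^{\pm1}$. Then add a
large integer multiple of
\[
 T^\rho(T^2-1)\Big((T+1)\sum_{|b|\le k_0}V^b
 +(T+1)^{K_i-\rho-4}(V+V^{-1})\Big).
\]

Take unknowns $t,u,g,Y,Y',q$ and substitute
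\[
 X=\xi^2,\quad \xi=\frac{t+u\sqrt5}2,\quad V=(\lambda^2Y-Y')^2,\quad
 A=7+(g-7)T^\rho M.
\]
In each monomial we read $X^{-1}$ as $\bar X$ and $V^{-1}$ as $\bar V$. Our
equations are
\begin{gather}
 t^2-5u^2=-4,\qquad Y^2-AYY'+Y'^2=1,\label{eq:pell}\\
 q=\Big(\frac gM-\sum_i\frac{R_i(X,V)}{M_i}\Big)
 +\frac{g-M\Delta(V)^\rho}{T^\rho}+\frac{(A^2-4)Y}{T^2-1},\label{eq:q}
\end{gather}
the last one being multiplied through by $MT^\rho(T^2-1)$. Put
$M_*=\phi X^2+\bar\phi X^{-2}$ and $g_0=\sum_iR_i(X,1)M/M_i$. We also impose
\begin{equation}\label{eq:ineq}
 M_*(M^2-M_*g^2)(g-g_0)^2\prod_{|t'|\le t_0}(t-t')^2>0,
\end{equation}
where $t'$ runs over integers. The bound $t_0$ is computed from
\eqref{eq:system} so that the next proof applies.

Define $U_m(A)$ for $m\in\Z$ by $U_0=0$, $U_1=1$ and $U_{m+1}=AU_m-U_{m-1}$.
The integer solutions of \eqref{eq:pell} have $X=\lambda^n$ with $n$ odd.
Since $|A|\ge7$, they also have $(Y,Y')=\pm(U_m(A),U_{m-1}(A))$. As
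$\lambda^2+\lambda^{-2}=7$, we get
\begin{equation}\label{eq:VA}
 V\equiv\lambda^{4m}\pmod{T^\rho M},\qquad A\equiv g\pmod{T^2-1}.
\end{equation}
Put $L_i=2K_in+1$. Then $M_i=\phi^{L_i}-\phi^{-L_i}$, so
$\lambda^{L_i}\equiv1\pmod{M_i}$. The three summands of \eqref{eq:q} have
pairwise coprime denominators. Hence $q$ is an integer exactly when each
summand is.

\begin{lemma}\label{lem:srcsound}
If \eqref{eq:pell}--\eqref{eq:ineq} have an integer solution, then
\eqref{eq:system} has a nonzero integer solution.
\end{lemma}
\begin{proof}
By \eqref{eq:ineq}, $M_*>0$. So $n$ is positive and large, and
$|g/M|<\lambda^{-n}$. Choose $j_i\equiv4m\pmod{L_i}$ with $|j_i|\le K_in$. For
each term $\beta X^aV^b$ of $R_i$, let $e_i(a,b)$ be the residue of $an+bj_i$
modulo $L_i$ of least absolute value. The first summand of \eqref{eq:q} gives
\[
 \Big\|\sum_i\sum_{a,b}\beta\,\phi^{-(L_i-2e_i(a,b))}\Big\|=O(\lambda^{-n}).
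\]
By Lemma~\ref{lem:gap} and the symmetry $(a,b)\mapsto(-a,-b)$, we have
$|e_i(a,b)|\le(K_i-\frac12)n$ for every term. Hence $e_i(a+1,1)-e_i(a,1)-n$ is
a multiple of $L_i$ of absolute value less than $L_i$. It follows that
$e_i(a,1)=an+j_i$ for $|a|\le K_i-2$, and so $|j_i|\le3n/2$. By (R2), no
exponent $an+bj_i$ needed reduction. The two sides of
\begin{equation}\label{eq:digits}
 \frac gM=\sum_i\frac{R_i(X,\lambda^{j_i})}{M_i}
\end{equation}
are thus small and differ by an integer, so they are equal. Now (R1) and the
second summand of \eqref{eq:q} give
\begin{equation}\label{eq:test}
 \sum_iB_i(X,\lambda^{j_i})\equiv\Delta(\lambda^{4m})^\rho\pmod{T^\rho}.
\end{equation}

By Carmichael's theorem \cite{Car}, the $s$th Fibonacci number has a primitive
prime divisor unless $s=1,2,6,12$. Hence $\lambda$ has order $3n$ modulo some
prime, and this prime divides $T^2-1$. There
$A\equiv\lambda^{j_0}+\lambda^{-j_0}$, so the third summand of \eqref{eq:q}
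gives $\lambda^{2j_0m}\equiv1$. Therefore $n\mid j_0m$.

Likewise, for each positive divisor $N\ne3$ of $n$ there is a prime
$p\ge4N-1$ modulo which $\lambda$ has order $4N$, and $p\mid T$. Reducing
\eqref{eq:test} modulo $p$ shows that $4N\mid j_0$ if and only if $N\mid m$.
The case $N=1$ gives $4\mid j_0$. Let $N\ge\sqrt n$ be the larger of
$\gcd(n,j_0)$ and $\gcd(n,m)$. Then $4N\mid j_0$ and $N\mid m$.

Take a place $\p$ above the prime $p$ attached to this $N$, and put
$W=\lambda^{4N}$. Since $n/N<p$, the numbers $T$, $W-1$ and $\mathcal L(W)$
have the same order $v\ge1$ at $\p$. So the left side of \eqref{eq:test} has
order at least $\rho v$. If $i$ were least with $4N\nmid j_i$, that order would
be exactly $iv$. Hence $j_i=4Nz_i$ with integers $|z_i|\le N$. If $h$ were
least with $E_h(\mathbf z)\ne0$, then $|E_h(\mathbf z)|<p^3$, and by
\eqref{eq:log} the order would be at most $(\nu+6h+2)v+2<\rho v$. So
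$\mathbf z$ solves \eqref{eq:system}. It is nonzero because $g\ne g_0$.
\end{proof}

\begin{lemma}\label{lem:srccomplete}
If \eqref{eq:system} has an integer solution with $5\nmid z_0$, then
\eqref{eq:pell}--\eqref{eq:ineq} have an integer solution.
\end{lemma}
\begin{proof}
Fix $5^{e_0}\ge8\max|z_i|$. Put $n=5^e$, $N=5^{e-e_0}$, $W=\lambda^{4N}$ and
$j_i=4Nz_i$. We take $e$ large and such that every $L_i$ is composite. For the
latter, let $e\equiv1$ modulo $\ell_i-1$, where $\ell_i$ is a prime factor of
$10K_i+1$. Define $g$ by \eqref{eq:digits}. Then
$\lambda^{-2n+|j_0|}\ll g/M\ll\lambda^{-3n/2}$ and $g_0/M\ll\lambda^{-2n}$,
which gives \eqref{eq:ineq}.

The $L_i$ are pairwise coprime and prime to $6n$. We may therefore choose
$m=Nz_0+n\kappa$ with $3\mid m$ and $4m\equiv j_i\pmod{L_i}$ for all $i$. The
first summand of \eqref{eq:q} is then an integer. So is the third, because
$6n\mid j_0m$. It remains to arrange \eqref{eq:test} at each prime
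$\ell\mid T$. Note that $\ell\ne2,5$.

Suppose that $W\equiv1\pmod\ell$, as happens for $\ell=3$. Then $T$ and $W-1$
have the same order at $\ell$. By \eqref{eq:log}, both sides of \eqref{eq:test}
vanish modulo the $\ell$-part of $T^\rho$.

Suppose that $W\not\equiv1\pmod\ell$. Then the order of $W^{z_0}$ modulo $\ell$
is a nontrivial power of $5$, so $\Delta^\rho$ has unit derivative at
$W^{z_0}$. Also $X^4-1$ is $T$ times an $\ell$-adic unit. By Hensel's lemma,
$\kappa\mapsto\Delta(W^{z_0}X^{4\kappa})^\rho$ maps $\Z_\ell$ onto
$\Delta(W^{z_0})^\rho+T\Z_\ell$. Hence \eqref{eq:test} holds at $\ell$ for all
$\kappa$ in some class modulo a power of $\ell$.

This last condition is compatible with the earlier ones if $\ell\nmid L_i$.
Now $N$ divides the order of $\lambda$ modulo $\ell$, so
$\ell\equiv\pm1\pmod N$. Moreover $L_i\equiv1\pmod N$ and $L_i<(N-1)^2$. Thus
$\ell\mid L_i$ would force $L_i=\ell$, whereas $L_i$ is composite.
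\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:source}]
Adjoin to $\Z[t,g,Y,q]$ the elements $\phi$, $\xi$ and $Y'$, using their monic
quadratic equations; here $\xi^2-t\xi-1=0$. The norm of the cleared equation
\eqref{eq:q} is a polynomial $\mathcal N\in\Z[t,g,Y,q]$. It vanishes on the
variety $\mathcal V$ defined by \eqref{eq:pell} and \eqref{eq:q}. Its leading
coefficient in $q$ is the norm of $MT^\rho(T^2-1)$. This is a polynomial in $t$
with leading coefficient $\pm1$, since $T=t^2+2$ and $\phi$ is a unit.

Take $e>\deg\mathcal N$ and put
\[
 x_1=q-Y^{e^3},\qquad x_2=t-Y^{e^2},\qquad x_3=g-Y^e.
\]
Then $\pm\mathcal N$ is monic in $Y$ over $\Z[x_1,x_2,x_3]$. So
$\mathbf x:\mathcal V\to\mathbb A^3$ is finite, and a rational point of
$\mathcal V$ is integral exactly when $\mathbf x\in\Z^3$. Apply
Lemma~\ref{lem:finite} with $h$ equal to the left side of \eqref{eq:ineq}.

A primitive solution of \eqref{eq:system} has a coordinate prime to $5$. Let
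each $z_i$ in turn play the role of $z_0$, and multiply the resulting
polynomials. By Lemmas~\ref{lem:srcsound} and~\ref{lem:srccomplete}, the
product has a zero in $\Z^3\times\Z^+$ exactly when \eqref{eq:system} has a
nonzero solution.
\end{proof}

\section{The elliptic curve and its cyclic subgroup}\label{sec:curve}

From now on $k$ is fixed and $h$ is the absolute logarithmic height. The
\emph{weight} of a finite set of primes is the sum of their logarithms. Put
\[
 F=\Q(\sqrt2),\qquad L=F(i),\qquad\delta=2+\sqrt2,\qquad E:y^2=x^3+\delta x.
\]
Let $\tau$ be the automorphism of $L$ that negates both $\sqrt2$ and $i$. Write
$[i](x,y)=(-x,iy)$, $z=-x/y$ and $\mathcal A=\operatorname{Res}_{F/\Q}E$. The
curve has good reduction away from $2$.

\begin{lemma}
The group $E(F)$ has rank one.
\end{lemma}
\begin{proof}
As $4=(\sqrt2)^4$, the $2$-isogenous curve is $E':y^2=x^3-\delta x$. The two
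descent maps given by $x$ take values in the subgroup
$\langle-1,1+\sqrt2,\sqrt2\rangle$ of $F^\times/F^{\times2}$, which has order
$8$. The product of the orders of their images is $2^{2+\operatorname{rank}}$
\cite[Chapter X]{Silv}. For $E$ the classes are totally positive, so the image
is $\{1,\delta\}$.

For $E'$ the image contains $-\delta$. It also contains $1+\sqrt2$, from the
point $(1+\sqrt2,1+\sqrt2)$. If it contained $-1$, then $\delta V^4-U^4$ would
be a square for some coprime $U,V\in\Z[\sqrt2]$. Modulo $4$ this number is
$\delta$, $-1$ or $\delta-1$, whereas the squares are $0,1,2,3+2\sqrt2$. So
the second image has order $4$.
\end{proof}

Fix an even $m_0>0$ that kills the torsion of $E(F)$, and write
$[m_0]E(F)=\Z P$.

\begin{lemma}\label{lem:local}
\textup{(i)} Let $\p$ be a place of $L$ above an odd prime. If
$\alpha,\beta\in\Z[i]$ are nonzero and $[\alpha]P\equiv[\beta]P\equiv O$ modulo
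$\p$, then $z([\alpha]P)/z([\beta]P)\in(\alpha/\beta)(1+\p)$.

\textup{(ii)} Let $p\equiv3\pmod8$ be prime and put $d_p=(p^2+1)/2$. There is a
place $\p=\tau\p$ of $L$ above $p$ at which $[i]P\equiv pP$ and $d_pP\equiv O$.

\textup{(iii)} A proper closed subset of $\mathcal A$ has finitely many
rational points.
\end{lemma}
\begin{proof}
(i) The formal logarithm is $\Z[i]$-linear and sends $z$ into $z(1+\p)$. Apply
it to $[\beta][\alpha]P=[\alpha][\beta]P$.

(ii) The prime $p$ is inert in $F$, and $\tau$ fixes the two places of $L$
above it. The norm of $\delta$ is $2$, so $\delta$ is a nonsquare in
$\F_{p^2}$. The $p^2$-Frobenius of $y^2=x^3+x$ is $[-p]$. Hence that of its
quartic twist $E$ is $[\pm ip]$. So $E(\F_{p^2})$ has order $p^2+1$, and $[i]$
acts on it as $\pm p$, with opposite signs at the two places. Finally
$P\in2E(F)$.

(iii) Otherwise, by Faltings' theorem \cite{Fal}, $\mathcal A$ contains an
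elliptic curve over $\Q$, which is then $F$-isogenous to $E$. For large $p$ as
in (ii), its trace $a_p$ would satisfy $a_p^2-2p=0$. This is impossible.
\end{proof}

For $\n\in\Z^k$ put $|\n|=\max|n_j|$ and
\[
 \psi(\n)=\sum_{j=1}^kx((2n_j+1)P)\in F.
\]

\begin{lemma}\label{lem:carrier}
There is a constant $C_1$ with the following properties.

\textup{(i)} $\log(1+|\n|)\le C_1(1+h(\psi(\n)))$.

\textup{(ii)} Let $\omega\in F$ with $\omega\ne\psi(\n)$. The primes lying
below a zero of $\psi(\n)-\omega$ or a pole of some $x((2n_j+1)P)$ have weight
at most $C_1(1+|\n|^2+h(\omega))$.
\end{lemma}
\begin{proof}
Let $l=\max|2n_j+1|$. If $l$ is large, then $P$ has order exactly $l$ modulo
some prime ideal $\q\nmid 2\,k!$ of $F$, by Cheon and Hahn \cite{CH}. The terms
of $\psi(\n)$ with $|2n_j+1|=l$ are equal and have a pole at $\q$. The other
terms are integral there. Hence $\log\Nm\q\le2h(\psi(\n))$, and Hasse's bound
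gives $l\le4\Nm\q$. This proves (i). Part (ii) follows from $h(x(lP))=O(l^2)$.
\end{proof}

\section{The two sets of primes}\label{sec:vojta}

Assume (V) from now on. For $\mathbf t=(t_0,\ldots,t_3)\in\Q^4$ put
\begin{equation}\label{eq:J}
 J=\prod_{l=0}^3\frac{(t_l-1)(t_l-2)\cdots(t_l-8)}{(1+t_l^2)^4},\qquad
 H=\sum_{l=0}^3h(t_l).
\end{equation}

\begin{lemma}\label{lem:first}
There is a nonzero polynomial $Z\in\Z[\mathbf t]$ such that, whenever
$Z(\mathbf t)\ne0$, the primes with $v_p(J)=1$ have weight at least
$\frac32H-O(1)$.
\end{lemma}
\begin{proof}
Apply (V) on $(\mathbb P^1)^4$ to the $32$ fibres $t_l=1,\ldots,8$, with
$h_I=H$. Let $e_p$ be the total contact multiplicity at $p$. Then
$\sum_{e_p>0}\log p\ge\frac{23}4H-O(1)$ and $\sum e_p\log p\le8H+O(1)$. So the
primes with $e_p=1$ have weight at least $\frac72H-O(1)$. The primes dividing
the numerator of some $1+t_l^2$ have weight at most $2H+O(1)$.
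\end{proof}

We include in $Z$ the factors $t_l-t_{l'}-c$ for $l\ne l'$ and integers
$|c|\le7$.

Over $F$ we have $\mathcal A=E\times E^\tau$. Put
$\Xi=\{O\}\times E^\tau+E\times\{O\}$, and write $h_\Xi(rP)=c_0r^2+O(1)$ with
$c_0>0$. Fix a positive integer $Q$ with
\begin{equation}\label{eq:Q}
 C_1/Q^2<c_0/8,\qquad\text{and put}\quad m=4\cdot(Q^k)!.
\end{equation}
Let $\mathcal T$ be the set of $T\in E[m]\setminus E[2]$ for which
$\langle T\rangle$ contains one of the points $(\pm\sqrt{-\delta},0)$. The
polynomial $\Psi(x)=\prod_{T\in\mathcal T/\pm1}(x-x(T))$ lies in $F[x]$. It has
no real root under either embedding of $F$, since $F(x(T))$ contains
$\sqrt{-\delta}$. Put
\[
 f=\Psi(x)/(x^2+\delta)^{(\deg\Psi)/2}.
\]
Then $f(O)=1$, and all zeros and poles of $f$ are points of even order dividing
$m$. At both real embeddings, $f$ lies between two positive constants for all
real $x$.

\begin{lemma}\label{lem:second}
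Let $|r|$ be large and $1\le d\le Q^k$. Consider the primes $p=\q\q'$ that
split in $F$ and satisfy
\[
 v_\q(f(rP))=1,\qquad v_{\q'}(f(rP))=0,\qquad (mr/d)P\equiv O\pmod\q.
\]
They have weight at least $c_0(mr/d)^2/4$.
\end{lemma}
\begin{proof}
At least three quarters of the points of $E[m/d]$ have even order. So
$\mathcal T_d=\mathcal T\cap E[m/d]$ has at least $(m/d)^2/2-2\ge(m/d)^2/4+1$
elements. Let $D$ be the reduced divisor on $\mathcal A$ obtained by pulling
back the zeros and poles of $f$ and of $f^\tau$. Let $D_d\le D$ be the part
coming from $\mathcal T_d$ and its conjugate. Then $D$ has normal crossings,
and $h_{D_d}=|\mathcal T_d|h_\Xi+O(1)$.

Let $e_p$ be the contact multiplicity of $rP$ with $D$. As $D$ has no real
points, $\sum e_p\log p=h_D+O(1)$, and similarly for $D_d$. By (V) and
Lemma~\ref{lem:local}(iii), we have
$\sum_{e_p>0}(e_p-1)\log p\le h_\Xi/4+O(1)$. Hence
$\sum_{e_p\ge2}e_p\log p\le h_\Xi/2+O(1)$. So the primes with $e_p=1$ at which
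$rP$ meets $D_d$ have weight at least $(|\mathcal T_d|-\frac12)h_\Xi-O(1)$.
Those not dividing $m$ have the stated properties.
\end{proof}

\section{Three quartics with a common twist}\label{sec:selmer}

Put $G_c(s)=(s^2+c)(s^2+2c)$. Given nonzero rationals $c_i,k_i$ for $i=1,2,3$,
consider the following condition on $s_1,s_2,s_3\in\Q$:
\begin{equation}\label{eq:three}
 \text{the three numbers $k_iG_{c_i}(s_i)$ lie in one class of
 $\Q^\times/\Q^{\times2}$.}
\end{equation}
If $p$ is an odd prime and $v_p(c)$ is odd, the two factors of $G_c(s)$ have
the same valuation. If $c>0$, both are positive. So \eqref{eq:three} implies,
for odd $p$,
\begin{align}
 v_p(c_i),\,v_p(c_{i'})\text{ odd}&\ \Longrightarrow\
 v_p(k_ik_{i'})\text{ even},\label{eq:parity}\\
 c_i,\,c_{i'}>0&\ \Longrightarrow\ k_ik_{i'}>0.\label{eq:sign}
\end{align}

\begin{proposition}\label{prop:three}
Let the $c_i$ and $k_i$ be positive. Then \eqref{eq:three} is soluble provided
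that:
\begin{enumerate}
\item[(a)] each $-c_i$ and each $k_i$ is a square in $\Q_2$;
\item[(b)] if $v_p(k_i)$ is odd, then $-c_i$ is a square in $\Q_p$;
\item[(c)] if $v_p(c_i)$ and $v_p(c_{i'})$ are odd, then $k_ik_{i'}$ is a
square in $\Q_p$;
\item[(d)] each of the six numbers has odd valuation at some prime where the
other five have even valuation.
\end{enumerate}
\end{proposition}

We need three facts from \cite[Section 2]{BB}. Write $[a/p]\in\F_2$ for the
additive Legendre or Jacobi symbol. Let $D\equiv5\pmod8$ be positive and
squarefree, and let $E_D$ be the curve $y^2=x^3-D^2x$.

\smallskip\noindent\emph{Descent} \cite[Lemma 2.4 and its proof]{BB}. If
$E_D(\Q)$ has positive rank, it has a nontorsion point with
$(x,x-D)=(\prod p^{a_p},\prod p^{b_p})$ modulo squares. Here
$(a_p,b_p)_{p\mid D}$ is a nonzero vector over $\F_2$ satisfying, for every
$p\mid D$,
\begin{equation}\label{eq:descent}
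\begin{aligned}
 \textstyle\sum_{q\mid D/p}[q/p](a_p+a_q)&=[-1/p]b_p,\\
 \textstyle\sum_{q\mid D/p}[q/p](b_p+b_q)&=[-1/p]b_p+[2/p]a_p.
\end{aligned}
\end{equation}

\noindent\emph{The Tian--Yuan--Zhang criterion} (\cite{TYZ}, in the form
\cite[(2.4)]{BB}). Let $\gamma(d)$ be the parity of
$\#2\operatorname{Cl}(\Q(\sqrt{-d}))$. Then $E_D(\Q)$ has positive rank if
$\sum\prod_l\gamma(d_l)=1$. The sum is over the factorizations
$D=d_0d_1\cdots d_r$ with $d_0\equiv7$, $d_1\equiv3$ and unordered factors
$d_l\equiv1\pmod8$, $d_l>1$, for $l\ge2$.

\smallskip\noindent\emph{R\'edei's formulas} \cite[(2.5) and the next
paragraph]{BB}. Let $d\equiv1,3,7\pmod8$ be squarefree, and let
$\ell\equiv1\pmod8$ be a prime factor of $d$. If $\ell$ is a nonresidue at no
other prime of $d$, then $\gamma(d)=0$. If it is a nonresidue at exactly one,
then $\gamma(d)=\gamma(d/\ell)$. For $d\equiv3\pmod4$, form the matrix with
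off-diagonal entries $[q/p]$, for $p,q\mid d$, and with zero row sums. Then
$\gamma(d)$ is its minor obtained by deleting the row and column of any one
prime.

\begin{proof}[Proof of Proposition~\ref{prop:three}]
We may take $c_i,k_i$ to be squarefree integers. Then $c_i\equiv7$ and
$k_i\equiv1\pmod8$, and they are coprime by (b). Also
$[k_i/c_i]=[c_i/k_i]=[-1/k_i]=0$. Let $\pi_i\mid c_i$ and $\kappa_i\mid k_i$ be
the primes given by (d). Let $\mathcal Q$ consist of all the other prime
factors of $\prod c_ik_i$ and one further prime $p_0$, to be chosen last.

By Dirichlet's theorem, choose successively new primes $\ell_q\equiv1\pmod8$
for $q\in\mathcal Q$, and then $p_0\equiv3\pmod8$, subject to the following
rules. The prime $\ell_q$ is a nonresidue at $q$. For each $i$, it is a
nonresidue at $\pi_i$ if $q\mid c_i$, and at $\kappa_i$ otherwise. It is a
residue at every other prime in the construction. Finally, with
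$n=p_0\prod\ell_q$, we require
\begin{equation}\label{eq:p0}
 [nk_i/q]=[2/q]\qquad(q\mid c_i,\ i=1,2,3).
\end{equation}
These last conditions on $p_0$ are consistent by (c).

Fix $i$ and put $D=nc_ik_i\equiv5\pmod8$. Its primes form two subdivided stars.
The first has centre $\pi_i$, and its leaves are the other primes of $c_i$. The
second has centre $\kappa_i$, and its leaves are the other primes of $k_ip_0$.
For a leaf $q$, the prime $\ell_q$ is a nonresidue exactly at $q$ and its
centre. For $q\nmid D$, it is a nonresidue only at $\kappa_i$; we then call it
pendant and count it in the second star. Summing \eqref{eq:p0} gives
$[k_ip_0/c_i]=0$. Hence $[c_i/k_ip_0]=[c_i/p_0]=1$.

We evaluate the Tian--Yuan--Zhang sum as in \cite{BB}. In a nonzero term, each
$\ell_q$ shares its factor with a neighbour. If some leaf is separated from its
centre, take the first such leaf $q$ and move $\ell_q$ between the two factors.
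This cancels all such terms in pairs. Only the factorization into the two stars
remains. In each of them, remove the pendant primes and delete the centre from
the R\'edei matrix. The row and the column of $\ell_q$ then have a single
nonzero entry, at $q$, so the minor is $1$. Thus $E_D(\Q)$ has positive rank.

Take a nonzero solution of \eqref{eq:descent}. The equations at the primes
$\ell_q$ show that each leaf and each pendant prime has the same pair $(a,b)$
as its centre. Call the pairs at the two centres $(a',b')$ and $(a'',b'')$.
Summing \eqref{eq:descent} over $p\mid c_i$, and over $p\mid k_ip_0$, gives
\[
 b'=0,\qquad a'+a''=b'',\qquad b'+b''=b''+a''.
\]
The equations at the leaves determine all remaining coordinates. Hence
$(a',b')=(1,0)$ and $(a'',b'')=(0,1)$. At a leaf $q\mid c_i$, the second
equation reads $[k_ip_0/q]+b_{\ell_q}=[2/q]$, so $b_{\ell_q}=1$ by
\eqref{eq:p0}. At a leaf $q\mid k_ip_0$, it reads
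$[c_i/q]+1+b_{\ell_q}=[-1/q]$, so again $b_{\ell_q}=1$.

We have found a nontorsion point with $x-D\in(D/c_i)\Q^{\times2}$. Adding
$(0,0)$ gives one with $x-D\in-c_i\Q^{\times2}$. Then $s_i^2=-c_i(x+D)/x$ for
some $s_i\in\Q$, and
\[
 k_iG_{c_i}(s_i)=-k_ic_i^2D(x-D)/x^2\in n\Q^{\times2}.\qedhere
\]
\end{proof}

\section{The certificate}\label{sec:cert}

Let $\Phi$ be as in Theorem~\ref{thm:transfer}, and let $e$ be a large integer
depending on $\Phi$. The free unknowns are points
\[
 R=rP,\qquad U_j=u_jP\quad(1\le j\le k),
\]
different from $O$ and given by preimages under $[m_0]$, together with rational
numbers $\omega_1,\omega_2,w,\eta,s_1,s_2,s_3$. There is also a finite choice
of $b_1,b_2,b_3\in\{0,\ldots,\deg Z\}$. Put $\omega=\omega_1+\omega_2\sqrt2$ and
\[
 \mathbf t=(\eta,\ \eta+b_1+\omega_1^e,\ \eta+b_2+\omega_2^e,\ \eta+b_3+w^e).
\]
Define $J$ and $H$ by \eqref{eq:J}.

\subsection{The two tests}
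Put $\rho_j=z(U_j)/z(R-[i]P)$. Let $\mathcal D$ be the list consisting of
$1/x(R-[i]P)$, the numbers $1/x(U_j)$, the $\tau$-conjugates of all these, and
\[
 1+\rho_1/\tau(\rho_1),\qquad\Phi(-i\rho_1,\ldots,-i\rho_k,w).
\]
The first test is carried by
\[
 \Theta_1=\Nm_{L/\Q}\Big(1-\prod_{\zeta\in\mathcal D}\frac J{J+\zeta^2}\Big).
\]
For the second, write $f=f(R)$ and put
\begin{gather*}
 I=\frac{4\Nm_{F/\Q}f}{(1+\Nm_{F/\Q}f)^2},\qquad
 \xi=\sum_jx(2U_j+P)-\omega,\\
 \Theta_2=\Tr_{F/\Q}\Big(\frac I{I+f^2}\cdot\frac{\xi^2}{I+\xi^2}\Big),\qquad
 X=\frac{(I+\Theta_2)^2}I.
\end{gather*}
We use the following observation repeatedly. At a place above an odd prime, if
$v(J)$ is positive and odd, then $J/(J+\zeta^2)$ is integral. It reduces to $1$
if $2v(\zeta)>v(J)$, and to $0$ otherwise. The same holds with $I$ in place of
$J$.

\subsection{The coefficients of the quartics}
Since $0\le\Theta_2\le2$, the number $X$ lies between two fixed positive
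constants. Also $|J|$ is bounded. Put
$N_0=2\cdot3\cdot5\cdot7\cdot23\cdot31\cdot113$, and fix positive integers
$N,a,\alpha,N'$ as follows.
\begin{itemize}
\item $N>1$ is a power of $N_0$ such that $23N^2X\ge5$ always holds.
\item $a\equiv2\pmod9$, the prime-to-$3$ part of $N^4$ divides $a$, and
$aX\ge N^4|J|X^3+2$ always holds.
\item $\alpha\equiv3\pmod{25}$ and $(N_0/5)^2\mid\alpha$.
\item $N'=N_0^3\big(23N^2(1+N^4)^2-N^8\big)$.
\end{itemize}
Define
\[
 \Lambda=1+N'w,\qquad\theta=\frac{N_0^2\Theta_1}{J(1+N_0\Lambda\Theta_1^2)},
\]
and
\begin{align*}
 c_1&=7\Lambda J,&k_1&=113(1+c_1\theta^2),\\
 c_2&=23N^2Xk_2^2-(k_2-1)^2,&k_2&=1+a\Lambda X+N^4JX^3,\\
 c_3&=31JX,&k_3&=(1+\alpha^2c_3)(1+N^4c_3).
\end{align*}
A \emph{certificate} is a choice of the unknowns such that \eqref{eq:three}
holds, $h(\eta)\ge e$, and the following numbers are nonzero: all the
denominators above, $Z(\mathbf t)$, $1+N_0\Lambda$, and the $c_i$ and $k_i$.
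The condition on $h(\eta)$ is a finite list of inequations.

\section{Soundness}\label{sec:sound}

\begin{proposition}\label{prop:sound}
One can compute $e$ from $\Phi$ so that the existence of a certificate implies
that $\Phi$ has a zero in $\Z^k\times\Z^+$.
\end{proposition}
\begin{proof}
Put $B=1+h(\omega_1)+h(\omega_2)+h(w)$. Taking heights of the differences
$t_l-t_0$, and using $H\ge e$, we get $B\le5H/e$ for large $e$.

\emph{Step 1: the primes of the slope.} Let $S$ be the set of primes
$p\nmid N_0\alpha$ such that $v_p(J)=1$, $v_p(w)\ge0$, and $\Lambda$ and
$1+N_0\Lambda$ are units. By Lemma~\ref{lem:first}, its weight is at least
$\frac32H-O(B)\ge H$.

Let $p\in S$, so that $v_p(c_1)=1$. If $v_p(X)$ is even, then $v_p(c_3)$ is odd
and $v_p(k_3)$ is even. If $v_p(X)$ is odd, then $v_p(k_2)=\min(0,1+3v_p(X))$
is even, and $v_p(c_2)=v_p(X)+2v_p(k_2)$ is odd. In both cases
\eqref{eq:parity} shows that $v_p(k_1)$ is even.

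Hence there is a place $\p\mid p$ of $L$ at which every member of $\mathcal D$
vanishes. For otherwise $\Theta_1\equiv1\pmod p$, which gives $v_p(k_1)=-1$.
Lemma~\ref{lem:local}(i), applied at $\p$ and at $\tau\p$, gives
\begin{equation}\label{eq:rho}
 \rho_j\in\frac{u_j}{r-i}(1+\p),\qquad\tau(\rho_j)\in\frac{u_j}{r+i}(1+\p).
\end{equation}
The last two members of $\mathcal D$ now yield $2r/(r-i)\in\p$, and then
\begin{equation}\label{eq:cong}
 p\mid r,\qquad\Phi(u_1,\ldots,u_k,w)\equiv0\pmod p\qquad(p\in S).
\end{equation}
In particular $\log|r|\ge H$.

\emph{Step 2: the small residues.} By Dirichlet's approximation theorem, there
is a positive integer $d\le Q^k$ such that each $du_j/(mr)$ is within $1/Q$ of
an integer. Put $r'=mr/d$. Then $r\mid r'$, and there is $\n\in\Z^k$ with
\[
 u_j\equiv n_j\pmod{r'},\qquad|\n|\le|r'|/Q.
\]
We claim that $\omega=\psi(\n)$. From the primes of Lemma~\ref{lem:second},
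discard those at which $N_0\alpha$, $J$ or $\Lambda$ is not a unit. The rest
have weight at least $c_0r'^2/4-O(H)$.

Let $p=\q\q'$ be one of them, so that $v_p(I)=1$. Suppose that $v_\q(\xi)\le0$.
Then $\Theta_2\equiv1\pmod p$ and $v_p(X)=-1$. The valuations of
$c_2,c_3,k_2,k_3$ are then $-7,-1,-3,-2$, contrary to \eqref{eq:parity}. So
$\xi$ vanishes at $\q$. But $U_j\equiv n_jP\pmod\q$. Thus $\q$ is a zero of
$\psi(\n)-\omega$ or a pole of some $x((2n_j+1)P)$.

If $\omega\ne\psi(\n)$, then Lemma~\ref{lem:carrier}(ii) and \eqref{eq:Q} give
\[
 c_0r'^2/4\le c_0r'^2/8+O(H).
\]
As $\log|r'|\ge H\ge e$, this is impossible for large $e$. The claim follows.

\emph{Step 3: the equation.} By Lemma~\ref{lem:carrier}(i), we have
$\log(1+|\n|)=O(B)$. Hence $h(\Phi(\n,w))\le C_\Phi B<H$ for large $e$, where
$C_\Phi$ is computable from $\Phi$. By \eqref{eq:cong}, $\Phi(\n,w)$ vanishes
modulo every prime of $S$. Therefore $\Phi(\n,w)=0$, and $w\in\Z$ because
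$\Phi$ is monic.

\emph{Step 4: the sign.} Suppose that $w<0$. Then $\Lambda\le-1$, so $k_2\le-1$
and $c_2\ge5k_2^2-4k_2^2>0$. Also $c_1c_3<0$. So $c_i>0$ for $i=1$ or $i=3$,
and for this $i$ we have $k_i>0$. This contradicts \eqref{eq:sign}. Hence
$w\ge0$. To exclude the remaining value, we add the inequation $w\ne0$ to the
certificate.

Apart from $C_\Phi$, all the constants above are independent of $\Phi$. They
can be built into the algorithm that computes $e$.
\end{proof}

\section{Completeness}\label{sec:complete}

\begin{proposition}\label{prop:complete}
If $\Phi(\n,w)=0$ with $\n\in\Z^k$ and $w\in\Z^+$, then there is a certificate
with this $w$ for every $e$.
\end{proposition}
\begin{proof}
Take $\omega=\psi(\n)$. Choose the $b_l$ so that $Z(\mathbf t)$ is a nonzero
polynomial in $\eta$. The $32$ zeros $\beta$ of $J$, viewed as a function of
$\eta$, are then distinct rational numbers. Let $B_0$ be a common denominator
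for them.

Let $\Sigma$ be the set of primes dividing $N_0m\Lambda$. At $\ell\in\Sigma$,
we have $J\to1$ as $\eta\to\infty$ in $\Q_\ell$. Also $X\to1$ as $R\to O$ and
$U_j\to n_jP$ at the places above $\ell$. So there is a multiple $W$ of $8m$
with the following property. If $W$ divides $r$, each $u_j-n_j$ and the
denominator of $\eta$, then $J$ and $X$ are $1$ modulo $\ell^3$ for all
$\ell\in\Sigma$; moreover $Z(\mathbf t)\ne0$ and $h(\eta)\ge e$.

\emph{The slope.} Consider the primes that are $3$ modulo the $2$-part of $W$
and $-1$ modulo its odd part. By the Green--Tao theorem \cite{GT}, they contain
progressions $a_0+lb_0$, for $|l|\le2B_0\max|\beta|$, with $b_0>0$ and all
terms arbitrarily large. Put
\[
 \eta=\frac{a_0}{2B_0b_0},\qquad
 S=\{a_0-2B_0\beta b_0:\beta\text{ a zero of }J\}.
\]
Then $J$ is $\prod_{p\in S}p$ divided by a square integer. That integer is a
product of sums of two squares $A^2+(2B_0b_0)^2$, so it is prime to $S$. Thus
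$J>0$, $v_p(J)=1$ on $S$, and all other valuations of $J$ are even and
nonpositive.

No prime that is $3$ modulo $4$ divides $d_p=(p^2+1)/2$. For $p,p'\in S$, both
$p'$ and $(p+p')/2$ are such primes, since they lie in the progression. As
$\gcd(d_p,d_{p'})$ is odd and divides $(p-p')(p+p')$, it divides $p-p'$.
Moreover $D=\prod_{p\in S}d_p$ is prime to $W\prod_{p\in S}p$.

\emph{The points.} We may therefore choose $r$ with
\[
 r\equiv p\pmod{d_p}\quad(p\in S),\qquad 2^lW\prod_{p\in S}p\ \Big|\ r.
\]
Take $l$ so large that $R$ has odd order at all places above the odd primes at
which $D$ or $J$ is not a unit. Outside $\Sigma$, $f$ is a unit at these
places.

Let $S'$ be the set of primes with $v_p(I)$ odd. On $S'$ we have $v_p(I)>0$,
and $J$ and $D$ are units. The sets $S$, $S'$ and $\Sigma$ are disjoint. Choose
nonzero integers $u_j$ with
\[
 u_j\equiv0\pmod D,\qquad u_j\equiv n_j\ \Big(\mathrm{mod}\
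 mr\prod_{p\in S'}p^{l'}\Big),
\]
where $l'$ is large. All denominators in Section~\ref{sec:cert} are nonzero.
For $J+\zeta^2$ this is because $J$ has an odd valuation at an odd prime. For
the others it follows from positivity, or from the fact that the points
concerned are not torsion.

\emph{The tests.} Let $p\in S'$. At a place above $p$ where $f$ is a unit, the
factor $I/(I+f^2)$ has valuation $v_p(I)$. At any other place above $p$ we have
$mR\equiv O$. There $U_j$ is as close to $n_jP$ as we wish, so $\xi$ is as
small as we wish. Hence $v_p(\Theta_2)\ge v_p(I)$ and $v_p(X)>0$.

Let $p\in S$, and take $\p$ as in Lemma~\ref{lem:local}(ii). The points
$R-[i]P$ and $U_j$ reduce to $O$, so \eqref{eq:rho} holds. Since $p\mid r$ and
$u_j\equiv n_j\pmod p$, every member of $\mathcal D$ vanishes at $\p$. So
$v_p(\Theta_1)\ge1$, and $\theta$ is integral at $p$.

Furthermore, $x(R)\equiv-x(P)$ and $x(2U_j+P)\equiv x(P)$ modulo $p\in S$.
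Substituting these values and $J=0$ into $X$, $k_2$ and $c_2$ gives positive
rational numbers. All denominators in this computation are totally positive,
and nothing in it depends on the progression. Since the terms of the
progression are large, $X$, $k_2$ and $c_2$ are units on $S$.

\emph{The quartics.} The six numbers $c_i,k_i$ are positive. We check the
conditions of Proposition~\ref{prop:three} prime by prime.

At the primes dividing $N_0$, the numbers $J,X,\Lambda$ are $1$ modulo $p^3$.
Also $v_p(\theta)\ge2$, because $v_p(N_0\Lambda)=1$. So
$c_1,c_2,c_3,k_1,k_2,k_3$ have the local square classes $7,23,31,113,1,1$, with
two exceptions. At $3$ we have $v_3(k_2)=1$ and $c_2\equiv-1$. At $5$ we have
$v_5(k_3)=1$. Now $-7$ is a square modulo $113$, and $-31$ is a square modulo
$5$. This proves (a) and (d), and also (b) and (c) at these primes.

On $S$ we have $k_1\equiv113$ and $k_3\equiv1$, while $k_2$ and $c_2$ are
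units. Here $113$ is a square modulo $p$, as $p\equiv-1\pmod{113}$. On $S'$ we
have $k_2\equiv k_3\equiv1$, and $c_1$ is a unit. If $v_p(\Lambda)$ is odd,
then $v_p(c_1\theta^2)>0$, so $k_1$ is a unit. At such a prime $c_3$ is a unit,
and so is $c_2$ by the choice of $N'$. At all remaining primes $v_p(c_1)$ and
$v_p(c_3)$ are even. This proves (c).

For $p\nmid N_0$ and $i=1,3$, we have also seen that $k_i$ is a unit whenever
$v_p(c_i)$ is odd. Since $k_1/113$ and $k_3$ are norms from $\Q(\sqrt{-c_1})$
and $\Q(\sqrt{-c_3})$, condition (b) follows for $i=1,3$.

Finally, let $p\nmid N_0$ with $v_p(k_2)$ odd. Then $p\notin S\cup S'$, so
$v_p(X)$ and $v_p(J)$ are even and $v_p(J)\le0$. If $v_p(JX^3)$ were negative,
it would equal $v_p(k_2)$, which is impossible. Hence $X$ and $k_2$ are
integral. So $p\mid k_2$ and $c_2\equiv-1\pmod p$, which is (b) for $i=2$.
Proposition~\ref{prop:three} now supplies $s_1,s_2,s_3$.
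\end{proof}

\section{Variable count and proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Express all elements of $F$ and $L$ in fixed bases over $\Q$. Write
\eqref{eq:three} as
\[
 k_ik_3G_{c_i}(s_i)G_{c_3}(s_3)=y_i^2\ne0\qquad(i=1,2).
\]
The certificates are then described by the rational points of an explicit
quasi-projective scheme, which is quasi-finite over
$\mathcal A^{k+1}\times\mathbb A^7$. Its dimension is at most $2k+9$. Cover it
by finitely many affine open sets. By Noether normalization, each admits a
finite map to $\mathbb A^{2k+9}$.

Apply Lemma~\ref{lem:finite} to each of these maps with $h=1$. Replace each
resulting polynomial by its reciprocal in the last variable, which removes the
root $0$, and take the product. This polynomial has a rational zero exactly
when a certificate exists. The contributions to its number of variables are as
follows.
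\begin{center}
\begin{tabular}{lrr}\toprule
Source&General $k$&$k=3$\\\midrule
Points $R,U_1,\ldots,U_k$&$2k+2$&8\\
The element $\omega\in F$&2&2\\
The numbers $w$ and $\eta$&2&2\\
Arguments $s_1,s_2,s_3$&3&3\\
Finite choices and inequations&1&1\\\midrule
Total&$2k+10$&\textbf{16}\\\bottomrule
\end{tabular}
\end{center}
Propositions~\ref{prop:sound} and~\ref{prop:complete} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:transfer} with $k=3$, an algorithm for $\HTP_{16}(\Q)$
would decide the problem of Proposition~\ref{prop:source}. So no such algorithm
exists.
\end{proof}

\end{document}
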